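\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\va}{\mathtt{a}}
\newcommand{\vb}{\mathtt{b}}
\newcommand{\vc}{\mathtt{c}}

\begin{document}
\title{Metaplectic Ice and the Quantum Exterior Algebra}
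\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the row transfer matrices
of Gamma and Delta metaplectic ice are half-vertex operators on a twist of the
quantum Fock space of Kashiwara, Miwa and Stern. We give a short proof of their
theorem. A half-vertex operator acts on the quantum exterior algebra as an
automorphism. We attach an element of this algebra to each spin, in such a way
that the Boltzmann weights are the coefficients of an exchange relation at a
single vertex. Applying the relation once in each column proves the theorem for
Delta ice, and Gamma ice is the mirror image.
\end{abstract}

\maketitle

\section{Introduction}

There are two quite different ways of producing operators on the quantum Fock
space $\F$ of Kashiwara, Miwa and Stern~\cite{KMS}. One is algebraic. The space
$\F$ is spanned by semi-infinite wedges of symbols $u_i$, and it carries current
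operators $J_k$ that replace one factor $u_i$ by $u_{i-nk}$. Here $n$ is a fixed
positive integer. With $v=q^2$ the deformation parameter, put
\begin{equation}\label{eq:H}
  H_\pm(z)=\sum_{k=1}^\infty \frac{1-v^k}{k}\,z^{\pm nk}J_{\pm k}.
\end{equation}
The exponentials $e^{H_\pm(z)}$ are examples of \emph{half-vertex operators}.

The other way comes from statistical mechanics. A wedge may be read as a
sequence of spins on the vertical edges of an infinite row of a lattice model,
and the row transfer matrix then acts on wedges. The models that concern us are
\emph{Gamma ice} and \emph{Delta ice}, whose partition functions on finite grids
are metaplectic Whittaker functions~\cite{BBB,BBBGray}. Their transfer matrices
$T_\Gamma(z)$ and $T_\Delta(z)$ are defined in Section~\ref{sec:main}. The main
theorem of Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG} says that the two
constructions agree, once the Gauss sums in the Boltzmann weights are also built
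into the wedge product.

\begin{maintheorem}[\cite{BBBG}]\label{thm:main}
On the twisted quantum Fock space,
\[ e^{H_+(z)}=T_\Delta(z),\qquad e^{H_-(z)}=T_\Gamma(z). \]
\end{maintheorem}

Our purpose is to give a simpler proof, which occupies Section~\ref{sec:proof}.
The difficulty in the theorem is that interchanging two factors of a quantum
wedge produces correction terms, many of which must cancel. We avoid these terms
by working with the geometric series
\[ w_i=u_i+z^nu_{i-n}+z^{2n}u_{i-2n}+\cdots. \]
If $|i-j|\leq n$, then $w_i$ and $w_j$ commute up to a scalar. Moreover both
$u_i$ and $e^{H_+(z)}u_i$ are combinations of $w_i$ and $w_{i-n}$. Now consider
a vertex of Delta ice in column $i$. Label a spin $-$ on its top edge by
$e^{H_+(z)}u_i$, on its bottom edge by $u_i$, and on a horizontal edge by a
multiple of a suitable $w_j$. Label every spin $+$ by $1$. We will see in
Proposition~\ref{prop:vertex} that
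\[
 (\text{left})\wedge(\text{top})
 =\sum(\text{Boltzmann weight})\cdot(\text{bottom})\wedge(\text{right}).
\]
Using this in one column after another converts $e^{H_+(z)}\xi$ into the sum
over states that defines $T_\Delta(z)\xi$.

Let us compare this with earlier work. The case $n=1$, in which $\F$ is the
ordinary fermionic Fock space, is due to Brubaker and Schultz~\cite{BS}; see
also Korff~\cite{Korff}. Hardt~\cite{Hardt} treats that case by Wick's theorem,
which rests on a Clifford algebra structure that the quantum wedge lacks. For
general $n$, the proof in~\cite{BBBG} shows that $T_\Delta(z)$ and $e^{H_+(z)}$
satisfy the same commutation relation with certain creation operators, and
concludes by induction on the degree. For $T_\Delta(z)$ this relation is reduced
to a system with $n+1$ columns, whose states are classified and checked in two
tables of sixteen cases each (half of which suffice). Gamma ice is then deduced
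from the adjointness of $J_k$ and $J_{-k}$, a fact taken from the theory of
ribbon tableaux~\cite{LLT}. Building on~\cite{BBBG}, the theorem was extended to
more general weights in~\cite{Hardt} and to more general twists
in~\cite{Duality}. Related lattice models for the supersymmetric LLT polynomials
of Lam~\cite{Lam} are constructed from tableaux in~\cite{CFYZZ,GK}.

The proof below needs no classification of states, no adjointness and no
tableaux. From the literature it uses only the construction of $\F$, which is
needed to state the theorem. Some of its ideas have precedents. The formula for
$e^{H_+(z)}u_i$ in Proposition~\ref{prop:auto} is a form of the easy half of the
commutation relation in~\cite[Section~4]{BBBG}, and the plan of deducing Gamma
ice from Delta ice by a symmetry is also theirs, though we use a different
symmetry. Encoding a matrix in the exchange relations of an algebra goes back to
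Zamolodchikov and Zamolodchikov~\cite{ZZ}, and pushing a local relation along a
row is familiar from Baxter's proof that transfer matrices
commute~\cite{Baxter}. What we believe to be new is the labeling of horizontal
edges by the series $w_j$, and the identity at one vertex that results.

\section{The Fermionic Fock Space}\label{sec:fock}

In this section we recall the construction of~\cite{KMS}, with the twist
introduced in~\cite{BBBG}. The quantum group will not be needed. Let $q$ be an
indeterminate, or a nonzero complex number that is not a root of unity, and let
$v=q^2$. Scalars lie in a field containing $\C$ and $q$. We fix a scalar-valued
function $g$ on $\Z/n\Z$.

\begin{assumption}\label{ass:g}
We have $g(0)=-v$, and $g(a)g(-a)=v$ for $a\not\equiv0$ modulo $n$.
\end{assumption}

\subsection{The quantum wedge}
The \emph{quantum exterior algebra} $\Lambda$ is the unital associative algebra,
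with product $\wedge$, generated by $u_i$ ($i\in\Z$) subject to
\begin{align}
 u_b\wedge u_c+u_c\wedge u_b&=0,\label{eq:rel1}\\
 u_b\wedge u_{c+d}+u_c\wedge u_{b+d}
   &=g(-d)\,(u_{c+d}\wedge u_b+u_{b+d}\wedge u_c)\label{eq:rel2}
\end{align}
for all $b\equiv c$ modulo $n$ and all $0<d<n$. These are the two-term and
four-term relations of \cite[Section~1.3]{KMS} and \cite[Section~2.4]{BBBG}.
The longer straightening rule given there is an equivalent set of relations,
obtained by iterating~\eqref{eq:rel2}.

A monomial $u_{i_1}\wedge\cdots\wedge u_{i_r}$ is \emph{normal-ordered} if
$i_1>\cdots>i_r$. The relations give $u_i\wedge u_i=0$, and for $i<j$ they
express $u_i\wedge u_j$ through the $u_l\wedge u_{i+j-l}$ with $i<l\leq j$. Such
a substitution keeps the indices of a monomial within any interval that contains
them, preserves their sum, and increases their sequence lexicographically. Hence
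a monomial is a combination of normal-ordered monomials with indices in the same
interval and with the same sum. In particular, for $i\leq j$,
\begin{equation}\label{eq:pigeon}
 u_i\wedge(u_j\wedge u_{j-1}\wedge\cdots\wedge u_i)=0
 =(u_j\wedge u_{j-1}\wedge\cdots\wedge u_i)\wedge u_j,
\end{equation}
since these have more factors than there are integers in $[i,j]$.
By \cite[Proposition~1.3]{KMS}, the normal-ordered monomials are a basis
of~$\Lambda$.

\begin{remark}
In~\cite{KMS} one has $g(a)=-q$ for $a\not\equiv0$, but the basis theorem for
general $g$ follows by rescaling. By Assumption~\ref{ass:g} there are nonzero
scalars $\beta(i,j)$, depending on $i$ and $j$ modulo $n$, with
$\beta(i,j)/\beta(j,i)=-g(i-j)/q$ for $i\not\equiv j$. Multiplying each tensor
$u_{i_1}\otimes\cdots\otimes u_{i_r}$ by $\prod_{s<t}\beta(i_s,i_t)$ carries the
relations for $g$ to multiples of those of~\cite{KMS}.
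\end{remark}

For $k\neq0$ let $J_k$ be the derivation of $\Lambda$ with $J_ku_i=u_{i-nk}$. It
is well defined, because it sends either relation for $(b,c)$ to the sum of the
same relations for $(b-nk,c)$ and $(b,c-nk)$.

\subsection{Semi-infinite wedges}
For $m\in\Z$, the space $\F_m$ is spanned by the expressions
$u_{i_m}\wedge u_{i_{m-1}}\wedge\cdots$ with $i_p=p$ for $p\ll0$, modulo
\eqref{eq:rel1} and \eqref{eq:rel2} in adjacent factors. Any calculation with
these relations takes place in finitely many factors, so the normal-ordered
monomials again form a basis. The Fock space $\F=\bigoplus_m\F_m$ is a left
$\Lambda$-module. We write $\ket{M}=u_M\wedge u_{M-1}\wedge\cdots$.

The operator $J_k$ on $\F$ is again given by the Leibniz rule: we sum over all
ways of replacing one factor $u_i$ by $u_{i-nk}$. By \eqref{eq:pigeon} only
finitely many terms are nonzero. The same equation gives the first, and hence
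the second, of the identities
\begin{equation}\label{eq:sea}
 u_i\wedge\ket{M}=0\quad(i\leq M),\qquad\qquad J_k\ket{M}=0\quad(k>0).
\end{equation}

Let $\xi$ and $\eta$ be normal-ordered monomials, both in $\Lambda$ or both in
$\F_m$. We write $\me{\eta}{A}{\xi}$ for the coefficient of $\eta$ in $A\xi$.
If $\xi$ and $\eta$ have indices $i_p$ and $j_p$, then
\begin{equation}\label{eq:degree}
 \me{\eta}{J_{k_1}\cdots J_{k_s}}{\xi}=0
 \qquad\text{unless}\qquad n(k_1+\cdots+k_s)=\sum_p(i_p-j_p).
\end{equation}
Thus $\me{\eta}{e^{H_\pm(z)}}{\xi}$ is a finite sum, and is a monomial in $z$.

\section{The Main Theorem}\label{sec:main}

We now describe the two lattice models. Consider one row of vertices, in columns
numbered by $\Z$ and decreasing from left to right. Each vertical edge carries a
\emph{spin} $\pm$. Each horizontal edge carries a \emph{decorated spin}
$\pm^a$, where the \emph{charge} $a$ lies in $\Z/n\Z$. In Delta ice a horizontal
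edge is either \emph{vacant}, with decorated spin $+^0$, or \emph{occupied},
with decorated spin $-^a$. In Gamma ice it is either vacant, with $-^0$, or
occupied, with $+^a$. The allowed configurations at a vertex and their Boltzmann
weights are in Table~\ref{tab:weights}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|ll|c|c|c|c|c|c|}
\hline
 & & \va_1&\va_2&\vb_1&\vb_2&\vc_1&\vc_2\\ \hline
 &\text{top}    &+&-&-&+&+&-\\
 &\text{bottom} &+&-&-&+&-&+\\ \hline
 &\text{left}   &+^{a+1}&-^0&+^{a+1}&-^0&-^0&+^1\\
\Gamma\text{-ice}&\text{right}&+^a&-^0&+^a&-^0&+^0&-^0\\
 &\text{weight} &z^{-1}&1&g(a)z^{-1}&1&1-v&z^{-1}\\ \hline
 &\text{left}   &+^0&-^a&+^0&-^a&-^0&+^0\\
\Delta\text{-ice}&\text{right}&+^0&-^{a+1}&+^0&-^{a+1}&+^0&-^1\\
 &\text{weight} &1&g(a)z&1&z&(1-v)z&1\\ \hline
\end{array}
\]
\caption{The Boltzmann weights of \cite[Table~1]{BBBG}. The charge $a$ is
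arbitrary, and all other configurations have weight zero.}
\label{tab:weights}
\end{table}

A \emph{state} is an assignment of spins and charges in which every vertex is
allowed and only finitely many horizontal edges are occupied. Its weight is the
product of the weights of its vertices, and a \emph{partition function} is the
sum of the weights of the states with a given boundary.

Let $\xi$ and $\eta$ be normal-ordered monomials, both in $\Lambda$ or both in
$\F_m$. Put $-$ on the top edge of column $i$ if $u_i$ occurs in $\xi$, and $+$
otherwise. Use $\eta$ in the same way for the bottom edges. The resulting
partition function is by definition $\me{\eta}{T_\Delta(z)}{\xi}$ or
$\me{\eta}{T_\Gamma(z)}{\xi}$. It is really the partition function of a finite
system.

\begin{lemma}\label{lem:window}
Suppose that $\xi$ and $\eta$ have the same indices outside $[M,N]$. Then in
either model $\me{\eta}{T(z)}{\xi}$ is the partition function of the columns
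$N,\ldots,M$ alone, with a vacant edge at each end.
\end{lemma}

\begin{proof}
The other vertices have equal top and bottom spins, so they are of type $\va$ or
$\vb$. At such a vertex the two horizontal edges are both vacant or both
occupied. Distant edges are vacant, so all these edges are. For either vertical
spin there is exactly one configuration with vacant horizontal edges, and it has
weight~$1$.
\end{proof}

Theorem~\ref{thm:main} is the assertion that
\begin{equation}\label{eq:main}
 \me{\eta}{e^{H_+(z)}}{\xi}=\me{\eta}{T_\Delta(z)}{\xi},\qquad
 \me{\eta}{e^{H_-(z)}}{\xi}=\me{\eta}{T_\Gamma(z)}{\xi}
\end{equation}
for all $m\in\Z$, all normal-ordered $\xi,\eta\in\F_m$ and all $z\in\C^\times$.
These are identities between Laurent polynomials in $z$, so from now on $z$ will
be an indeterminate.

\section{Proof of the Main Theorem}\label{sec:proof}

We begin by passing from $\F$ to $\Lambda$. This has two advantages: $\Lambda$
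is an algebra, and it has a left-right symmetry. We then state the identity at
one vertex and deduce the theorem for Delta ice. The identity is proved in
Subsection~\ref{sec:vertex}, and Gamma ice is treated in
Subsection~\ref{sec:gamma}.

\begin{lemma}\label{lem:finite}
It is enough to prove \eqref{eq:main} for normal-ordered $\xi,\eta\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\F_m$ be normal-ordered. For $M\ll0$ write
$\xi=\xi_M\wedge\ket{M}$, where $\xi_M\in\Lambda$ is the product of the factors
with index $>M$, and extend this notation linearly. By Lemma~\ref{lem:window},
$\me{\eta}{T(z)}{\xi}=\me{\eta_M}{T(z)}{\xi_M}$ in both models. We need the same
for $e^{H_\pm(z)}$ when $M\ll0$. By \eqref{eq:degree}, only a finite set of
products $P=J_{k_1}\cdots J_{k_s}$ contributes, and this set is independent
of~$M$. So we must show that $\me{\eta}{P}{\xi}=\me{\eta_M}{P}{\xi_M}$ for
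$M\ll0$ when $k_1,\ldots,k_s$ have the same sign.

If they are positive, then $P\xi=(P\xi_M)\wedge\ket{M}$ by \eqref{eq:sea}. A
normal-ordered monomial in $P\xi_M$ remains normal-ordered after wedging with
$\ket{M}$ if its last index exceeds $M$, and otherwise it becomes zero. This
gives the claim.

If $k<0$, then $J_k\xi=(J_k\xi_M)\wedge\ket{M}$ for $M\ll0$, because the sum
defining $J_k\xi$ is finite. All indices in $J_k\xi_M$ exceed $M$, before and
hence after normal ordering. Therefore $(J_k\xi)_M=J_k\xi_M$. Iterating gives
$(P\xi)_M=P\xi_M$ for $M\ll0$, and the claim follows again.
\end{proof}

We now work in $\Lambda[[z]]$. Write $H=H_+(z)$ and
$w_i=\sum_{k\geq0}z^{nk}u_{i-nk}$.

\begin{proposition}\label{prop:auto}
The operator $e^H$ is an algebra automorphism of $\Lambda[[z]]$, and
\begin{equation}\label{eq:uw}
 u_i=w_i-z^nw_{i-n},\qquad\qquad e^Hu_i=w_i-vz^nw_{i-n}.
\end{equation}
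\end{proposition}

\begin{proof}
Since $H$ is a derivation divisible by $z$, its exponential is an automorphism.
On the span of the generators we have $J_k=J_1^k$, so there
\[
 e^H=\exp\Bigl(\sum_{k\geq1}\frac{1-v^k}{k}(z^nJ_1)^k\Bigr)
    =\frac{1-vz^nJ_1}{1-z^nJ_1}.
\]
Both formulas now follow from $w_i=(1-z^nJ_1)^{-1}u_i$.
\end{proof}

Next we attach elements of $\Lambda[[z]]$ to the spins of Delta ice. For a
vertical edge in column $i$, put $u_i^+=1$ and $u_i^-=u_i$. For the horizontal
edge to the left of column $i$, put
\begin{equation}\label{eq:X}
 X_i(+^0)=1,\qquad
 X_i(-^a)=(1-v)\sum_{\substack{l\geq0\\ l\equiv-a\bmod n}}z^{l+1}u_{i-l}
         =(1-v)z^{d+1}w_{i-d},
\end{equation}
where $0\leq d<n$ and $d\equiv-a$ modulo $n$. One may think of $X_i(-^a)$ as the
sum over the places where a particle on this edge could leave the row, if there
were no other particles in its way. Let $\wt(h,\varepsilon;\delta,h')$ be the
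Delta weight of the vertex with spins $h$ on the left, $\varepsilon$ on top,
$\delta$ on the bottom and $h'$ on the right.

\begin{proposition}\label{prop:vertex}
For every column $i$, every decorated spin $h$ of Delta ice and every
$\varepsilon=\pm$,
\begin{equation}\label{eq:vertex}
 X_i(h)\wedge e^Hu_i^\varepsilon
 =\sum_{\delta,h'}\wt(h,\varepsilon;\delta,h')\;u_i^\delta\wedge X_{i-1}(h').
\end{equation}
\end{proposition}

Before proving this, let us see how it gives the first half of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} (Delta ice)]
By Lemma~\ref{lem:finite} we may take $\xi,\eta\in\Lambda$. Choose an interval
$[M,N]$ containing all their indices, and write
$\xi=u_N^{\varepsilon_N}\wedge\cdots\wedge u_M^{\varepsilon_M}$. Since $e^H$ is
an automorphism and $X_N(+^0)=1$,
\[
 e^H\xi=X_N(+^0)\wedge e^Hu_N^{\varepsilon_N}\wedge\cdots\wedge
 e^Hu_M^{\varepsilon_M}.
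\]
Move the factor $X$ to the right by applying \eqref{eq:vertex} for
$i=N,N-1,\ldots,M$. The result is
\[
 e^H\xi=\sum_{\s}\wt(\s)\;
 u_N^{\delta_N}\wedge\cdots\wedge u_M^{\delta_M}\wedge X_{M-1}(h).
\]
Here $\s$ runs over the states of the columns $N,\ldots,M$ with top spins
$\varepsilon_i$ and vacant left end, while $\delta_i$ and $h$ are the spins of
$\s$ on the bottom and at the right end. If $h$ is occupied, then $X_{M-1}(h)$
is a series in the $u_j$ with $j<M$. In that case the term of $\s$ consists of
normal-ordered monomials different from $\eta$. If $h$ is vacant, then
$X_{M-1}(h)=1$. So the coefficient of $\eta$ is the partition function in
Lemma~\ref{lem:window}, which is $\me{\eta}{T_\Delta(z)}{\xi}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vertex}}\label{sec:vertex}
The heart of the matter is the following exchange relation.

\begin{lemma}\label{lem:exchange}
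If $0\leq d<n$, then
$w_{i-d}\wedge e^Hu_i=g(-d)\,u_i\wedge w_{i-d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:uw} it suffices to show that
\begin{equation}\label{eq:two}
 w_{i-d}\wedge w_i=g(-d)\,w_i\wedge w_{i-d},\qquad
 v\,w_{i-d}\wedge w_{i-n}=g(-d)\,w_{i-n}\wedge w_{i-d}.
\end{equation}
If $d=0$, these hold because $g(0)=-v$ and, by \eqref{eq:rel1},
$w_i\wedge w_i=0$ and $w_i\wedge w_{i-n}=-w_{i-n}\wedge w_i$.

Suppose that $0<d<n$. In \eqref{eq:rel2} take $b=j-nr$ and $c=j-ns$, multiply by
$z^{n(r+s)}$, and sum over $r,s\geq0$. The two terms on each side have the same
sum, so after dividing by $2$ we get
\begin{equation}\label{eq:ww}
 w_j\wedge w_{j+d}=g(-d)\,w_{j+d}\wedge w_j.
\end{equation}
With $j=i-d$ this is the first identity in \eqref{eq:two}. With $(j,d)$ replaced
by $(i-n,n-d)$ it reads $w_{i-n}\wedge w_{i-d}=g(d)\,w_{i-d}\wedge w_{i-n}$.
Multiplying by $g(-d)$ gives the second identity, since $g(d)g(-d)=v$.
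\end{proof}

By Table~\ref{tab:weights}, the instances of \eqref{eq:vertex} for
$(h,\varepsilon)=(+^0,+)$, $(+^0,-)$, $(-^a,+)$ and $(-^a,-)$ are
\begin{align*}
 1&=1, &&(\va_1)\\
 e^Hu_i&=u_i+X_{i-1}(-^1), &&(\vb_1,\vc_2)\\
 X_i(-^a)&=z\,X_{i-1}(-^{a+1})+[a\equiv0]\,(1-v)z\,u_i, &&(\vb_2,\vc_1)\\
 X_i(-^a)\wedge e^Hu_i&=g(a)z\;u_i\wedge X_{i-1}(-^{a+1}), &&(\va_2)
\end{align*}
where $[a\equiv0]$ is $1$ if $a\equiv0$ modulo $n$, and $0$ otherwise. The second
line follows from \eqref{eq:uw}, because $X_{i-1}(-^1)=(1-v)z^nw_{i-n}$. The
third is obtained by separating the term $l=0$, if there is one, from the sum in
\eqref{eq:X}. For the fourth, Lemma~\ref{lem:exchange} gives
\[ X_i(-^a)\wedge e^Hu_i=g(a)\,u_i\wedge X_i(-^a), \]
and we substitute the third line and use $u_i\wedge u_i=0$. This proves
Proposition~\ref{prop:vertex}.\qed

\subsection{Gamma ice}\label{sec:gamma}
Let $\omega$ be the linear map that reverses products and sends $u_i$ to
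$u_{-i}$. It takes \eqref{eq:rel1} for $(b,c)$ to \eqref{eq:rel1} for $(-c,-b)$,
and \eqref{eq:rel2} for $(b,c,d)$ to \eqref{eq:rel2} for $(-c-d,-b-d,d)$. So it
defines an involution of $\Lambda$,
\[
 \omega(u_{i_1}\wedge\cdots\wedge u_{i_r})
   =u_{-i_r}\wedge\cdots\wedge u_{-i_1},
\]
which permutes the normal-ordered monomials and satisfies
$\omega J_k\omega=J_{-k}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (Gamma ice)]
By Lemma~\ref{lem:finite} we may again take $\xi,\eta\in\Lambda$. Given a state
of Gamma ice with boundary $\xi,\eta$, reflect the row so that column $i$ becomes
column $-i$, and change the sign of every horizontal spin, keeping its charge.
By Table~\ref{tab:weights}, the Gamma vertices
$\va_1,\va_2,\vb_1,\vb_2,\vc_1,\vc_2$ become the Delta vertices
$\vb_2,\vb_1,\va_2,\va_1,\vc_1,\vc_2$ respectively, with the same $a$. This is a
bijection onto the states of Delta ice with boundary $\omega\xi,\omega\eta$, and
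it preserves the number of occupied edges.

Corresponding vertices have equal weights at $z=1$. Furthermore, a vertex
carries the factor $z^{-1}$ in Gamma ice, or $z$ in Delta ice, exactly when its
left edge is occupied. So in each model the power of $z^{\mp1}$ in the weight of
a state is the number of occupied edges. Using the theorem for Delta ice and
$\omega H_+(z^{-1})\omega=H_-(z)$, we conclude that
\[
 \me{\eta}{T_\Gamma(z)}{\xi}
 =\me{\omega\eta}{T_\Delta(z^{-1})}{\omega\xi}
 =\me{\omega\eta}{e^{H_+(z^{-1})}}{\omega\xi}
 =\me{\eta}{e^{H_-(z)}}{\xi}.\qedhere
\]
\end{proof}

\begin{example}
Let us exhibit one of the cancellations that \eqref{eq:ww} accounts for. Take
$n=2$. The coefficient of $z^4$ in $e^H(u_5\wedge u_4)=e^Hu_5\wedge e^Hu_4$ is
\[ (1-v)\bigl(u_5\wedge u_0+(1-v)\,u_3\wedge u_2+u_1\wedge u_4\bigr). \]
No state of Delta ice has top $u_5\wedge u_4$ and bottom $u_3\wedge u_2$. And
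indeed \eqref{eq:rel2} gives
$u_1\wedge u_4=g(1)\,u_4\wedge u_1+(v-1)\,u_3\wedge u_2$, so the correction term
removes this monomial. What is left is
$(1-v)\,u_5\wedge u_0+(1-v)g(1)\,u_4\wedge u_1$. These terms belong to the two
states whose vertices in columns $5,\ldots,0$ are
$\vb_1\vc_2\vb_2\vb_2\vb_2\vc_1$ and $\vc_2\va_2\vb_2\vb_2\vc_1\va_1$.
\end{example}

\end{document}
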